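\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Rem}{\mathsf{R}}
\newcommand{\Hrel}{\mathsf{H}}
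\newcommand{\p}{\mathsf{p}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Ad}{Ad}

\allowdisplaybreaks

\begin{document}

\title{Large deviations and entropy flows in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every Carnot group, the large deviation rate functional of independent horizontal Brownian particles agrees for small times, in the sense of $\Gamma$-convergence, with one half of the Jordan--Kinderlehrer--Otto functional of the entropy. This extends the theorem of Adams, Dirr, Peletier and Zimmer to spaces with no lower Ricci bound. The initial datum only needs finite entropy and second moment, and the proof works for all left-invariant sub-Riemannian structures on connected Lie groups. Displacement convexity is replaced by a Sobolev estimate for the entropy along Wasserstein geodesics.
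\end{abstract}

\maketitle

\section{Introduction}

The interpretation of the heat equation as the gradient flow of the entropy in the Wasserstein space goes back to~\cite{JKO98}. There, solutions of $\de_t\rho=\Delta\rho$ in~$\R^n$ are obtained by iterated minimization, with a small time step~$t$, of the functional
\begin{equation}\label{intro:JKO}\tag{\textbf{JKO}}
\nu\mapsto\frac{\W^2(\mu,\nu)}{2t}+\ent(\nu)-\ent(\mu).
\end{equation}
The equation alone does not single out this functional, because it is a gradient flow for many different energies and distances. Adams, Dirr, Peletier and Zimmer~\cite{ADPZ11} discovered that the underlying particles do single it out.

Consider $N$ independent particles diffusing with generator~$\Delta$, whose initial empirical measure converges to~$\mu$. The probability that their empirical measure at time~$t$ is close to~$\nu$ behaves like $e^{-N\I_t(\nu|\mu)}$, where $\I_t(\nu|\mu)$ is the value of the \emph{Schr\"odinger problem} between $\mu$ and~$\nu$, see~\cite{L07,PRV13}. The result of~\cite{ADPZ11} is the expansion
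\begin{equation}\label{intro:EXP}\tag{\textbf{EXP}}
\I_t(\nu|\mu)=\frac{\W^2(\mu,\nu)}{4t}+\frac12\ent(\nu)-\frac12\ent(\mu)+o(1)
\qquad\text{as}\ t\to0,
\end{equation}
in the sense of $\Gamma$-convergence in the variable~$\nu$. Thus both the distance and the energy in~\eqref{intro:JKO} can be read off from the fluctuations of the particle system.

Formally, \eqref{intro:EXP} is explained by the dynamical formula of~\cite{DG87}. Minimizing over the solutions of $\de_s\mu_s+\diverg(v_s\mu_s)=0$ which join $\mu$ to~$\nu$, one has
\begin{equation}\label{intro:DG}\tag{\textbf{DG}}
\I_t(\nu|\mu)=\frac{\ent(\nu)-\ent(\mu)}{2}+\inf\left\{\frac1{4t}\int_0^1\!\!\int|v_s|^2\,d\mu_s\,ds+\frac t4\int_0^1\F(\mu_s)\,ds\right\},
\end{equation}
where $\F$ is the Fisher information. Discarding the last term gives one half of~\eqref{intro:EXP}. For the other half, one has to find a curve whose action exceeds that of a geodesic by~$o(t)$ and whose integrated Fisher information is~$o(1/t)$. This is a regularity problem for optimal transport.

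It was solved on the real line in~\cite{ADPZ11,DLR13}, and in~$\R^n$ by Erbar, Maas and Renger~\cite{EMR15} for initial data with finite Fisher information. The proof in~\cite{EMR15} regularizes a geodesic by the heat flow. It uses curvature twice: the heat flow does not increase the action, and the entropy is convex along the geodesic. The related expansions in~\cite{CT21,MTV23} also require a lower curvature bound, or its abstract counterpart, while~\cite{NPPT26,P24} deal with entropic transport for non-degenerate costs.

In a Carnot group the heat flow is still the gradient flow of the entropy. This was proved by Juillet~\cite{J14} in the Heisenberg groups and by Ambrosio and Stefani~\cite{AS20} in general. However, no non-commutative Carnot group is a $CD(K,\infty)$ space, see~\cite{J09} and~\cite[Proposition~3.6]{AS20}, so both uses of curvature are lost. The absolute continuity of Wasserstein geodesics, a question raised in~\cite{AR04}, has been obtained from the measure contraction property or from semiconcavity of the distance~\cite{BR20,BR19,FJ08,FR10}. These tools fail already in the Engel group~\cite{BoR25}. To our knowledge, only the leading order of the Schr\"odinger problem has been identified in the sub-Riemannian setting, even in the Heisenberg group, see~\cite{AEG26,L12}. The next order is sensitive to the geometry: it can be wrong in a doubling space with a Poincar\'e inequality (see \cref{rem:skew}).

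In this paper we prove~\eqref{intro:EXP} in every Carnot group, for every initial datum in the domain of the entropy. No assumption on abnormal geodesics is made. In fact the stratification plays no role, and we work in an arbitrary connected Lie group.

As in~\cite{AS20}, we regularize curves of measures by left convolution. Applied to a geodesic, a convolution at Euclidean scale~$\delta$ lowers the action by exactly the conditional variance of the velocity given the position. If the endpoints are smooth, minimality forces this variance to be~$O(\delta^2)$. On the other hand, the derivative of the entropy along the regularized curve is a covariance between the fluctuation of the velocity and a quantity of size~$1/\delta$. The two powers of~$\delta$ cancel, and the entropy stays bounded along the geodesic. This estimate is in the spirit of the commutator lemma of~\cite{DL89}. Comparing an optimal plan with its translates is also the idea behind the five gradients inequality on Lie groups~\cite{DMR23} and the duality method surveyed in~\cite{S18}. Once the entropy is bounded, we balance $\delta$ against~$\sqrt t$ as in~\cite{EMR15}, and obtain~\eqref{intro:EXP} for smooth marginals. Rough initial data are reached by averaging over translations and by letting distant particles diffuse freely. The group structure is used throughout, and we make no claim about general sub-Riemannian manifolds.

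\cref{sec:prelim} fixes the notation and ends with the statement of the main result, \cref{th:main}. \cref{sec:geodesics} contains the estimate for the entropy along geodesics, \cref{th:entropy}. The two inequalities in~\eqref{intro:EXP} are proved in \cref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sub-Riemannian Lie groups}

Throughout the paper, $\G$ is a connected Lie group of dimension~$n$ with identity~$e$. We fix a basis $X_1,\dots,X_n$ of its Lie algebra~$\mathfrak g$ of left-invariant vector fields, such that $X_1,\dots,X_m$ generate~$\mathfrak g$. For a Carnot group, $X_1,\dots,X_m$ is an orthonormal basis of the first layer. We set
\begin{equation*}
\nabla f=(X_1f,\dots,X_mf),\qquad \diverg v=\sum_{i=1}^mX_iv_i,\qquad\Delta=\diverg\nabla.
\end{equation*}
We let $\m$ be a right Haar measure and write $dx$ for~$d\m(x)$. Then $\int X_kf\,dx=0$ for $f\in C^1_c(\G)$ and $k\le n$. The push-forward of a measure~$\mu$ under $x\mapsto gx$ is denoted by~$g\mu$. We have $g\m=\chi(g)\m$ for a smooth homomorphism $\chi\colon\G\to(0,+\infty)$. In a Carnot group, $\m$ is the Lebesgue measure in exponential coordinates and $\chi\equiv1$.

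A Lipschitz curve $\gamma\colon[0,1]\to\G$ is \emph{horizontal} with \emph{control} $u\in L^\infty(0,1;\R^m)$ if $\dot\gamma_s=\sum_{i\le m}u_{s,i}X_i(\gamma_s)$ for a.e.~$s$. The \emph{Carnot--Carath\'eodory distance} $\dd(x,y)$ is the infimum of $\int_0^1|u_s|\,ds$ over the horizontal curves from $x$ to~$y$. We use the following standard facts, see~\cite{ABB20} and~\cite[Section~11]{HK00}. The distance~$\dd$ is left-invariant, proper and geodesic, and it induces the topology of~$\G$. A constant speed geodesic is horizontal, with $|u_s|=\dd(\gamma_0,\gamma_1)$ for a.e.~$s$. If $f$ is $\dd$-Lipschitz, then its distributional gradient $\nabla f$ is a function, and $|\nabla f|$ is bounded a.e.\ by the local Lipschitz constant of~$f$.

We let $B_r$ be the closed ball of radius~$r$ centred at~$e$. Note that $B_rB_{r'}\subset B_{r+r'}$ and that $\m(B_r)$ grows at most exponentially.

\subsection{Wasserstein space and entropy}

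We let $\prob_2(\G)$ be the set of probability measures with finite second moment, $\Gamma(\mu,\nu)$ the set of couplings of $\mu$ and~$\nu$, and $\W$ the quadratic Wasserstein distance induced by~$\dd$. The total variation norm is denoted by~$\|\cdot\|$. By~\cite[Theorem~6.15]{V09},
\begin{equation}\label{eq:W_TV}
\W^2(\mu,\nu)\le2\int\dd^2(x,e)\,d|\mu-\nu|(x).
\end{equation}
For every constant speed geodesic $(\mu_s)_{s\in[0,1]}$ in $\prob_2(\G)$ there is a probability measure~$\Pi$ on the constant speed geodesics of~$\G$ such that $\gamma_s$ has law~$\mu_s$ and $(\gamma_0,\gamma_1)$ is an optimal coupling, see~\cite{AG13}.

For a bounded $\dd$-Lipschitz function~$\psi$, let $Q_0\psi=\psi$ and $Q_s\psi(x)=\inf_y\{\psi(y)+\dd^2(x,y)/2s\}$. The function $(s,x)\mapsto Q_s\psi(x)$ is bounded and Lipschitz, and
\begin{equation}\label{eq:HJ}
\de_sQ_s\psi+\tfrac12|\nabla Q_s\psi|^2\le0\qquad\text{a.e.},
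\end{equation}
see~\cite[Section~3]{AGS14}. Kantorovich duality~\cite[Theorem~5.10]{V09} reads
\begin{equation}\label{eq:kantorovich}
\tfrac12\W^2(\mu,\nu)=\sup_\psi\left\{\int Q_1\psi\,d\mu-\int\psi\,d\nu\right\}.
\end{equation}
If $\mu$ and~$\nu$ have compact support and $K=\supp\nu$, then there is $\psi\in C(K)$ such that
\begin{equation}\label{eq:potentials}
\tfrac12\W^2(\mu,\nu)=\int\phi\,d\mu-\int\psi\,d\nu,
\qquad\text{where}\quad
\phi(x)=\min_{y\in K}\left\{\psi(y)+\tfrac12\dd^2(x,y)\right\}.
\end{equation}

The \emph{entropy} of $\mu\in\prob_2(\G)$ is $\ent(\mu)=\int\rho\log\rho\,dx$ if $\mu=\rho\m$, and $+\infty$ otherwise. It is convex and lower semicontinuous on $(\prob_2(\G),\W)$, with values in $(-\infty,+\infty]$, see~\cite[Section~7.1]{AGS14}. By Jensen's inequality, $\ent(\mu)\ge-\log\m(A)$ if $\mu(A)=1$, and
\begin{equation}\label{eq:gibbs}
\int\log w\,d\mu\le\ent(\mu)
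\qquad\text{whenever}\ w>0,\ \int w\,dx\le1,\ \log w\in L^1(\mu).
\end{equation}
By the Donsker--Varadhan formula, $\ent(\mu)$ is the supremum of the left-hand side of~\eqref{eq:gibbs} over the probability densities $w=e^{f-\dd^2(\cdot,e)}$ with $f\in C_b(\G)$. If $\mu=\rho\m$ with $\rho$ smooth, its \emph{Fisher information} is $\F(\mu)=\int_{\{\rho>0\}}|\nabla\rho|^2/\rho\,dx$.

\subsection{Heat semigroup and rate functional}

Let $P_t=e^{t\Delta}$ be the semigroup on $L^2(\m)$ associated with the Dirichlet form $\int|\nabla f|^2\,dx$. We need only the following weak consequences of the Gaussian estimates for small times. See~\cite[Chapter~IV]{VSC92} for Carnot groups and~\cite[Chapters~V and~IX]{VSC92} for the general case.

\begin{theorem}[Heat kernel]\label{th:kernel}
We have $P_tf(x)=\int f(y)p_t(x,y)\,dy$, where $p$ is smooth and positive on $(0,+\infty)\times\G\times\G$. The measures $\p_t^x=p_t(x,\cdot)\m$ have the following properties:
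\begin{enumerate}[(i)]
\item $\p_t^x\in\prob_2(\G)$ and $g\p_t^x=\p_t^{gx}$ for all $g,x\in\G$;
\item $\omega(t):=\int\dd^2(x,y)\,d\p_t^x(y)$, which does not depend on~$x$, tends to~$0$ as $t\to0$;
\item for every $R>0$ there is $C_R$ such that $p_t\ge e^{-C_R/t}$ on $B_R\times B_R$ for $0<t\le1$.
\end{enumerate}
\end{theorem}

Given a Markov kernel $k=(k^x)_{x\in\G}$, we write $\mu\otimes k$ for the measure $d\mu(x)\,dk^x(y)$ and $\mu k$ for its second marginal. Denoting by~$\Hrel$ the relative entropy of probability measures, the \emph{rate functional} is
\begin{equation}\label{eq:def_I}
\I_t(\nu|\mu)=\inf_{\pi\in\Gamma(\mu,\nu)}\Hrel(\pi|\mu\otimes\p_t)
=\inf_{\mu k=\nu}\int\Hrel(k^x|\p_t^x)\,d\mu(x).
\end{equation}
We recall its well-known dual form.

\begin{lemma}\label{lemma:dual}
The infimum in~\eqref{eq:def_I} is attained, and
\begin{equation}\label{eq:dual}
\I_t(\nu|\mu)=\sup_h\left\{\int h\,d\nu-\int\log P_te^h\,d\mu\right\},
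\end{equation}
where $h$ ranges over either $C_b(\G)$ or $C_c^\infty(\G)$.
\end{lemma}

\begin{proof}
The sublevel sets of $\Hrel(\cdot|\mu\otimes\p_t)$ are weakly compact. Hence the infimum is attained, and $\I_t(\cdot|\mu)$, extended by~$+\infty$ to finite signed measures, is convex and weakly lower semicontinuous. By the Gibbs variational principle, applied for each~$x$, its Legendre transform at $h\in C_b(\G)$ is $\int\log P_te^h\,d\mu$. The Fenchel--Moreau theorem gives~\eqref{eq:dual} with $h\in C_b(\G)$. Finally, each such~$h$ is the pointwise limit of a uniformly bounded sequence in $C_c^\infty(\G)$.
\end{proof}

\subsection{Main result}

For $\mu,\nu\in\prob_2(\G)$ and $t>0$, we set
\begin{equation*}
\Rem_t(\nu|\mu)=\I_t(\nu|\mu)-\frac{\W^2(\mu,\nu)}{4t}.
\end{equation*}
Note that $\Rem_t(g\nu|g\mu)=\Rem_t(\nu|\mu)$ for all $g\in\G$.

\begin{theorem}\label{th:main}
Let $\G$ be a Carnot group or, more generally, a connected Lie group as above. Let $\mu\in\prob_2(\G)$ satisfy $\ent(\mu)<+\infty$. Then, as $t\to0$, the functionals $\Rem_t(\cdot|\mu)$ $\Gamma$-converge in $(\prob_2(\G),\W)$ to $\frac12\ent(\cdot)-\frac12\ent(\mu)$. That is, for every $\nu\in\prob_2(\G)$:
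\begin{enumerate}[(i)]
\item if $\W(\nu_t,\nu)\to0$, then $\liminf_{t\to0}\Rem_t(\nu_t|\mu)\ge\frac12\ent(\nu)-\frac12\ent(\mu)$;
\item there are $\nu_t$ with $\W(\nu_t,\nu)\to0$ and $\limsup_{t\to0}\Rem_t(\nu_t|\mu)\le\frac12\ent(\nu)-\frac12\ent(\mu)$.
\end{enumerate}
If $\mu$ and~$\nu$ have densities in $C^2_c(\G)$, then one can take $\nu_t=\nu$ in~(ii), so that~\eqref{intro:EXP} holds pointwise.
\end{theorem}

\section{Entropy along Wasserstein geodesics}\label{sec:geodesics}

The goal of this section is the following substitute for displacement convexity.

\begin{theorem}\label{th:entropy}
Let $\mu_0,\mu_1\in\prob_2(\G)$ have densities in $C_c^2(\G)$, and let $(\mu_s)_{s\in[0,1]}$ be any constant speed geodesic joining them. Then $\ent(\mu_s)<+\infty$ for every~$s$, and $s\mapsto\ent(\mu_s)$ belongs to $W^{1,2}(0,1)$. In particular, $\mu_s\ll\m$ for every~$s$.
\end{theorem}

\subsection{Left convolution}

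If $\theta$ is a probability density, we set $\theta\star\mu=\int(g\mu)\,\theta(g)\,dg$. Since $\m$ is right-invariant, this measure has density $y\mapsto\int\theta(yx^{-1})\,d\mu(x)$.

Identify $\mathfrak g$ with~$\R^n$ through the chosen basis. Fix a Euclidean ball centred at~$0$ which $\exp$ maps diffeomorphically onto a subset of~$B_1$. Let $\zeta$ be an even smooth function with compact support in this ball and $\int\zeta^4\,d\xi=1$. For $\delta\in(0,1]$, let $\eta_\delta$ be the density of the law of $\exp(\delta\xi)$, where $\xi$ has law $\zeta^4\,d\xi$. We stress that the scaling is the Euclidean one, also when $\G$ is a Carnot group. We have $\eta_\delta(\exp\xi)=\delta^{-n}\zeta(\xi/\delta)^4a(\xi)$ for a smooth positive function~$a$. Therefore $\eta_\delta\in C_c^\infty(\G)$, $\supp\eta_\delta\subset B_1$, and
\begin{equation}\label{eq:eta}
\int X_k\eta_\delta\,dg=0,
\qquad
\int_{\{\eta_\delta>0\}}\left|\frac{X_k\eta_\delta}{\eta_\delta}\right|^4\eta_\delta\,dg\le\frac C{\delta^4},
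\qquad k=1,\dots,n.
\end{equation}
We write $\mu^\delta=\eta_\delta\star\mu$ and denote its density by~$\rho^\delta$.

\begin{lemma}\label{lemma:conv}
Let $\mu\in\prob_2(\G)$. As $\delta\to0$, we have $\W(\mu^\delta,\mu)\to0$ and $\ent(\mu^\delta)\to\ent(\mu)$. If $\mu$ has a density in $C^2_c(\G)$, then $\|\mu^\delta-\mu\|\le C\delta^2$, with $C$ independent of~$\delta$.
\end{lemma}

\begin{proof}
By dominated convergence, $\W(g\mu,\mu)\to0$ as $g\to e$. This gives the first claim. Next, $\ent(g\mu)=\ent(\mu)+\log\chi(g)$, and $\log\chi(\exp\delta\xi)$ is linear in~$\xi$. Since $\zeta$ is even, convexity gives $\ent(\mu^\delta)\le\ent(\mu)$, and the second claim follows by lower semicontinuity. Finally, if $\mu=\rho\m$, then
\begin{equation*}
\rho^\delta(y)=\int\chi(\exp\delta\xi)\,\rho\big(\exp(-\delta\xi)\,y\big)\,\zeta(\xi)^4\,d\xi.
\end{equation*}
If $\rho\in C_c^2(\G)$, we expand in~$\delta$. The first order term is odd in~$\xi$, so that $|\rho^\delta-\rho|\le C\delta^2$. All these functions are supported in one compact set.
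\end{proof}

Define $S(g,x)\in\R^m$ by
\begin{equation*}
S_i(g,x)=\frac{\big((\Ad_xX_i)\,\eta_\delta\big)(g)}{\eta_\delta(g)}\quad\text{if}\ \eta_\delta(g)>0,
\qquad S_i(g,x)=0\quad\text{otherwise}.
\end{equation*}
If $y=gx$, then $y\exp(\tau X_i)x^{-1}=g\exp(\tau\Ad_xX_i)$. Moreover, the differential of~$\eta_\delta$ vanishes where $\eta_\delta$ does. Hence
\begin{equation}\label{eq:grad}
\nabla\rho^\delta(y)=\int S(yx^{-1},x)\,\eta_\delta(yx^{-1})\,d\mu(x).
\end{equation}
Since $\Ad_x$ is bounded for $x\in B_R$, from~\eqref{eq:eta} we get
\begin{equation}\label{eq:score}
\int S(g,x)\,\eta_\delta(g)\,dg=0,
\qquad
\int|S(g,x)|^4\,\eta_\delta(g)\,dg\le\frac{C_R}{\delta^4}
\qquad\text{for all}\ x\in B_R.
\end{equation}

\begin{lemma}\label{lemma:fisher}
If $\mu$ is a probability measure supported in~$B_R$, then $\delta^2\F(\mu^\delta)\le C_R$. If in addition $\mu\ll\m$, then $\delta^2\F(\mu^\delta)\to0$ as $\delta\to0$.
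\end{lemma}

\begin{proof}
Let $b=\nabla\rho^\delta/\rho^\delta$ on $\{\rho^\delta>0\}$. By~\eqref{eq:grad}, \eqref{eq:score} and Jensen's inequality, $\int|b|^4\,d\mu^\delta\le C_R\delta^{-4}$. This gives the first claim. By H\"older's inequality,
\begin{equation*}
\delta^2\F(\mu^\delta)\le\delta^2\left(\int|b|\,d\mu^\delta\right)^{2/3}\left(\int|b|^4\,d\mu^\delta\right)^{1/3}
\le C_R\big(\delta\|\nabla\rho^\delta\|_{L^1}\big)^{2/3}.
\end{equation*}
Again by~\eqref{eq:grad} and~\eqref{eq:score}, the linear maps $f\mapsto\delta\nabla(\eta_\delta\star f)$ are bounded from $L^1(B_{R+1})$ to $L^1(\G;\R^m)$ uniformly in~$\delta$. They tend to~$0$ on smooth compactly supported functions, because $\nabla$ commutes with left translations and thus $\|\nabla(\eta_\delta\star f)\|_{L^1}\le\|\nabla f\|_{L^1}$. By density, $\delta\|\nabla\rho^\delta\|_{L^1}\to0$ if $\mu\ll\m$.
\end{proof}

\subsection{Regularized geodesics}\label{subsec:regularized}

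Let $(\mu_s)_{s\in[0,1]}$ be a constant speed geodesic with $\mu_0,\mu_1$ supported in~$B_R$, and let $\Pi$ represent it. Then $\Pi$-a.e.\ curve~$\gamma$ stays in~$B_{2R}$. Its control $u_s=u_s(\gamma)$ is a Borel function of $(s,\gamma)$, bounded by~$2R$. For fixed~$\delta$, let
\begin{equation*}
\rho_s(y)=\int\eta_\delta(y\gamma_s^{-1})\,d\Pi(\gamma),
\qquad
j_s(y)=\int u_s(\gamma)\,\eta_\delta(y\gamma_s^{-1})\,d\Pi(\gamma),
\qquad
v_s=\frac{j_s}{\rho_s},
\end{equation*}
with $v_s=0$ where $\rho_s=0$. Thus $\mu_s^\delta=\rho_s\m$ and $|v_s|\le2R$. The functions $\rho_s$ and~$j_s$ are smooth in~$y$, with bounds uniform in~$s$, and are supported in~$B_{2R+1}$. Also, $\rho_s$ is Lipschitz in~$s$.

The function $(x,y)\mapsto\eta_\delta(yx^{-1})$ is invariant under simultaneous right translations. Hence its derivatives along~$X_i$ in $x$ and in~$y$ are opposite, and we obtain
\begin{equation}\label{eq:CE}
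\de_s\rho_s+\diverg j_s=0\qquad\text{for a.e.}\ s\in(0,1).
\end{equation}
It is convenient to draw $(g,\gamma)$ at random with law $(\eta_\delta\m)\otimes\Pi$. Then $Y_s=g\gamma_s$ has law~$\mu^\delta_s$, and
\begin{equation}\label{eq:conditional}
v_s(Y_s)=\E[u_s\,|\,Y_s],
\qquad
\E|u_s|^2=\W^2(\mu_0,\mu_1)
\qquad\text{for a.e.}\ s.
\end{equation}

\begin{lemma}\label{lemma:curve}
We have
\begin{equation}\label{eq:action}
\W^2(\mu_0^\delta,\mu_1^\delta)\le\int_0^1\!\!\int|v_s|^2\rho_s\,dy\,ds\le\W^2(\mu_0,\mu_1).
\end{equation}
Moreover, $s\mapsto\ent(\mu_s^\delta)$ is Lipschitz and
\begin{equation}\label{eq:chain}
\frac d{ds}\ent(\mu_s^\delta)=\int\nabla\rho_s\cdot v_s\,dy\qquad\text{for a.e.}\ s.
\end{equation}
\end{lemma}

\begin{proof}
The second inequality in~\eqref{eq:action} follows from~\eqref{eq:conditional}. For the first one, let $\psi$ be bounded and Lipschitz, and let $f_s=Q_{1-s}\psi$. By~\eqref{eq:HJ} and~\eqref{eq:CE},
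\begin{equation*}
\frac d{ds}\int f_s\rho_s\,dy\ge\int\left(\tfrac12|\nabla f_s|^2+\nabla f_s\cdot v_s\right)\rho_s\,dy\ge-\frac12\int|v_s|^2\rho_s\,dy.
\end{equation*}
We integrate in~$s$ and apply~\eqref{eq:kantorovich}. Next, for $\eps>0$, equation~\eqref{eq:CE} gives
\begin{equation*}
\frac d{ds}\int_{B_{2R+2}}(\rho_s+\eps)\log(\rho_s+\eps)\,dy=\int\frac{\rho_s}{\rho_s+\eps}\,\nabla\rho_s\cdot v_s\,dy.
\end{equation*}
The last integrand is bounded uniformly in $\eps$ and~$s$. Integrating in~$s$ and letting $\eps\to0$ proves~\eqref{eq:chain}.
\end{proof}

The next inequality is the core of the paper. It requires no regularity of the endpoints.

\begin{proposition}\label{prop:key}
There is a constant $C_R$, independent of $\delta$ and of the geodesic, such that
\begin{equation*}
\int_0^1\left|\frac d{ds}\ent(\mu_s^\delta)\right|^2ds
\le C_R\,\frac{\W^2(\mu_0,\mu_1)-\W^2(\mu_0^\delta,\mu_1^\delta)}{\delta^2}.
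\end{equation*}
\end{proposition}

\begin{proof}
Insert~\eqref{eq:grad} into~\eqref{eq:chain} and change variables by $y=g\gamma_s$. This gives
\begin{equation*}
\frac d{ds}\ent(\mu_s^\delta)=\E\big[S(g,\gamma_s)\cdot v_s(Y_s)\big].
\end{equation*}
The control~$u_s$ depends only on~$\gamma$, so the first identity in~\eqref{eq:score} gives $\E[S(g,\gamma_s)\cdot u_s]=0$. Subtracting this term and using the Cauchy--Schwarz inequality and~\eqref{eq:score}, we get
\begin{equation*}
\left|\frac d{ds}\ent(\mu_s^\delta)\right|^2\le\frac{C_R}{\delta^2}\,\E|u_s-v_s(Y_s)|^2.
\end{equation*}
By~\eqref{eq:conditional},
\begin{equation*}
\E|u_s-v_s(Y_s)|^2=\W^2(\mu_0,\mu_1)-\int|v_s|^2\rho_s\,dy.
\end{equation*}
It remains to integrate in~$s$ and use the first inequality in~\eqref{eq:action}.
\end{proof}

\subsection{Smooth endpoints}

To restore the marginals of a coupling, we use the rounding procedure of~\cite{AWR17}.

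\begin{lemma}\label{lemma:rounding}
Let $\mu_i=\rho_i\m$ and $\mu_i'=\rho_i'\m$, $i=0,1$, be probability measures, and let $\pi'\in\Gamma(\mu_0',\mu_1')$. There are a number $\eps\le\|\mu_0-\mu_0'\|+\|\mu_1-\mu_1'\|$, a measure $0\le\bar\pi\le\pi'$ of mass $1-\eps$, and measures $0\le\sigma_i\le\mu_i$ of mass~$\eps$, such that
\begin{equation*}
\pi=\bar\pi+\eps^{-1}\sigma_0\otimes\sigma_1\in\Gamma(\mu_0,\mu_1).
\end{equation*}
The last summand is omitted if $\eps=0$.
\end{lemma}

\begin{proof}
Let $a_i=\min\{1,\rho_i/\rho_i'\}$, which is defined $\mu_i'$-a.e., and let $\bar\pi=a_0(x)a_1(y)\,\pi'$. The marginals~$\bar\pi_i$ satisfy $\bar\pi_i\le a_i\mu_i'\le\mu_i$. The missing mass is at most $\sum_i\int(1-a_i)\,d\mu_i'=\sum_i\int(\rho_i'-\rho_i)^+dx$. It suffices to take $\sigma_i=\mu_i-\bar\pi_i$.
\end{proof}

\begin{proof}[Proof of \cref{th:entropy}]
Let $\mu_0,\mu_1$ be supported in~$B_R$. Apply \cref{lemma:rounding} to an optimal coupling of $\mu_0^\delta$ and~$\mu_1^\delta$. By \cref{lemma:conv} we have $\eps\le C\delta^2$, and therefore
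\begin{equation*}
\W^2(\mu_0,\mu_1)\le\W^2(\mu_0^\delta,\mu_1^\delta)+4R^2C\delta^2.
\end{equation*}
By \cref{prop:key}, the derivatives of the functions $s\mapsto\ent(\mu_s^\delta)$ are bounded in $L^2(0,1)$ uniformly in~$\delta$. By \cref{lemma:conv}, these functions converge at every point to $s\mapsto\ent(\mu_s)$, which is finite at $s=0$. Hence the limit is finite everywhere and belongs to $W^{1,2}(0,1)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The lower bound}

The lower bound holds for each fixed~$t$, as suggested by~\eqref{intro:DG}; in~$\R^n$ it is due to~\cite{DLR13}. We derive it from the classical integrated maximum principle, see~\cite[Chapter~12]{G09}, whose short proof we recall.

\begin{lemma}\label{lemma:davies}
If $\psi$ is bounded and Lipschitz and $f\in L^2(\m)$, then
\begin{equation*}
\int e^{Q_1\psi/t}(P_tf)^2\,dx\le\int e^{\psi/t}f^2\,dx.
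\end{equation*}
\end{lemma}

\begin{proof}
For $\tau\in[0,t]$, let $f_\tau=P_\tau f$ and $q_\tau=t^{-1}Q_{\tau/t}\psi$. By~\eqref{eq:HJ}, $\de_\tau q+\frac12|\nabla q|^2\le0$ a.e. The function $\tau\mapsto\int e^{q_\tau}f_\tau^2\,dx$ is continuous on $[0,t]$ and locally Lipschitz on $(0,t]$. Its derivative equals
\begin{equation*}
\int e^{q}\left(f_\tau^2\,\de_\tau q-2|\nabla f_\tau|^2-2f_\tau\nabla f_\tau\cdot\nabla q\right)dx
\le\int e^{q}f_\tau^2\left(\de_\tau q+\tfrac12|\nabla q|^2\right)dx\le0.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:lower}
If $\mu,\nu\in\prob_2(\G)$ and $\ent(\mu)<+\infty$, then
\begin{equation*}
\Rem_t(\nu|\mu)\ge\tfrac12\ent(\nu)-\tfrac12\ent(\mu)\qquad\text{for all}\ t>0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\psi$ be bounded and Lipschitz, and let $w=e^{f-\dd^2(\cdot,e)}$ be a probability density with $f\in C_b(\G)$. Set
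\begin{equation*}
h=\frac12\log w-\frac\psi{2t},\qquad\bar w=e^{Q_1\psi/t}\,(P_te^h)^2.
\end{equation*}
By \cref{lemma:davies}, $\int\bar w\,dx\le1$. The function~$h$ is bounded above and has quadratic growth. The same is true of $\log P_te^h$, which is at least $P_th$. We may thus use~$h$ in~\eqref{eq:dual}, by truncation and monotone convergence. We get
\begin{equation*}
\I_t(\nu|\mu)\ge\frac1{2t}\left(\int Q_1\psi\,d\mu-\int\psi\,d\nu\right)+\frac12\int\log w\,d\nu-\frac12\int\log\bar w\,d\mu.
\end{equation*}
The last integral is at most $\ent(\mu)$ by~\eqref{eq:gibbs}. Now take the supremum over $\psi$ and~$w$.
\end{proof}

Since the entropy is lower semicontinuous, \cref{prop:lower} proves part~(i) of \cref{th:main}.

\subsection{The upper bound for smooth marginals}

We only need one inequality in~\eqref{intro:DG}, and only along regularized geodesics.

\begin{lemma}\label{lemma:upper}
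In the setting of \cref{subsec:regularized}, for all $t>0$ we have
\begin{equation*}
\I_t(\mu_1^\delta|\mu_0^\delta)\le\frac{\W^2(\mu_0,\mu_1)}{4t}+\frac{\ent(\mu_1^\delta)-\ent(\mu_0^\delta)}2+\frac t4\int_0^1\F(\mu_s^\delta)\,ds.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\G)$ and $f_s=\log P_{t(1-s)}e^h$. This function is continuous on $[0,1]\times\G$. For $s<1$ it is smooth and solves $\de_sf=-t(\Delta f+|\nabla f|^2)$. Let $b_s=\nabla\rho_s/\rho_s$ on $\{\rho_s>0\}$. By~\eqref{eq:CE} and an integration by parts,
\begin{align*}
\frac d{ds}\int f_s\rho_s\,dy
&=\int\left(\nabla f_s\cdot(v_s+tb_s)-t|\nabla f_s|^2\right)\rho_s\,dy
\le\frac1{4t}\int|v_s+tb_s|^2\rho_s\,dy\\
&=\frac1{4t}\int|v_s|^2\rho_s\,dy+\frac12\int\nabla\rho_s\cdot v_s\,dy+\frac t4\,\F(\mu_s^\delta).
\end{align*}
We integrate in~$s$, use \cref{lemma:curve}, and take the supremum over~$h$ in~\eqref{eq:dual}.
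\end{proof}

We can now prove the last assertion of \cref{th:main}.

\begin{theorem}\label{th:smooth}
If $\mu_0,\mu_1\in\prob_2(\G)$ have densities in $C^2_c(\G)$, then
\begin{equation*}
\lim_{t\to0}\Rem_t(\mu_1|\mu_0)=\tfrac12\ent(\mu_1)-\tfrac12\ent(\mu_0).
\end{equation*}
\end{theorem}

\begin{proof}
By \cref{prop:lower}, we only have to bound the upper limit. Let $\mu_0,\mu_1$ be supported in~$B_R$ and let $(\mu_s)$ be a geodesic joining them. Fix $\lambda\in(0,1]$ and set $\delta=\lambda\sqrt t$ for $t\le1$. Below, $C$ does not depend on $\lambda$ and~$t$, while $o(1)$ refers to $t\to0$ with $\lambda$ fixed.

\medskip

\textit{Step~1: regularized marginals}. By \cref{th:entropy}, each $\mu_s$ is absolutely continuous. By \cref{lemma:fisher} and dominated convergence,
\begin{equation*}
t\int_0^1\F(\mu_s^\delta)\,ds=\frac1{\lambda^2}\int_0^1\delta^2\F(\mu_s^\delta)\,ds=o(1).
\end{equation*}
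Hence \cref{lemma:conv} and \cref{lemma:upper} give
\begin{equation}\label{eq:step1}
\I_t(\mu_1^\delta|\mu_0^\delta)\le\frac{\W^2(\mu_0,\mu_1)}{4t}+\frac{\ent(\mu_1)-\ent(\mu_0)}2+o(1).
\end{equation}

\medskip

\textit{Step~2: correction of the marginals}. Let $B=B_{R+1}$ and $\mathsf r=p_t(x,y)\,dx\,dy$. For a finite measure $\pi=q\,\mathsf r$ concentrated on $B\times B$, set $\mathcal H(\pi)=\int q\log q\,d\mathsf r$. If $\pi$ is a probability measure whose first marginal~$\sigma$ has finite entropy, then
\begin{equation}\label{eq:H}
\mathcal H(\pi)=\Hrel(\pi|\sigma\otimes\p_t)+\ent(\sigma).
\end{equation}
Let $\pi'$ attain $\I_t(\mu_1^\delta|\mu_0^\delta)$. Let $\pi=\bar\pi+\hat\pi\in\Gamma(\mu_0,\mu_1)$ be given by \cref{lemma:rounding}, with $\hat\pi=\eps^{-1}\sigma_0\otimes\sigma_1$. By \cref{lemma:conv}, $\eps\le C\lambda^2t$. If $\eps=0$ then $\pi=\pi'$, so assume $\eps>0$. By convexity,
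\begin{equation*}
\mathcal H(\pi)\le\mathcal H(\bar\pi)+\mathcal H(\hat\pi)-\eps\log\eps-(1-\eps)\log(1-\eps).
\end{equation*}
The function $q\log q$ is superadditive, the measure $\pi'-\bar\pi$ has mass~$\eps$, and $\mathsf r(B\times B)\le\m(B)$. Thus, by Jensen's inequality,
\begin{equation*}
\mathcal H(\bar\pi)\le\mathcal H(\pi')-\mathcal H(\pi'-\bar\pi)\le\mathcal H(\pi')+\eps\log\frac{\m(B)}\eps.
\end{equation*}
The densities of $\sigma_0$ and~$\sigma_1$ are bounded by those of $\mu_0$ and~$\mu_1$. By \cref{th:kernel}(iii), we deduce that $\hat\pi\le C\eps^{-1}e^{C/t}\,\mathsf r$, so that
\begin{equation*}
\mathcal H(\hat\pi)\le\frac{C\eps}t+\eps\log\frac C\eps.
\end{equation*}
Altogether, $\mathcal H(\pi)\le\mathcal H(\pi')+C\lambda^2+o(1)$. By~\eqref{eq:H} and \cref{lemma:conv}, this implies
\begin{equation*}
\I_t(\mu_1|\mu_0)\le\I_t(\mu_1^\delta|\mu_0^\delta)+C\lambda^2+o(1).
\end{equation*}
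We combine this with~\eqref{eq:step1}, and let first $t\to0$ and then $\lambda\to0$.
\end{proof}

\begin{remark}\label{rem:skew}
Doubling and a Poincar\'e inequality are not enough for \cref{th:smooth}. Endow~$\R$ with the measure $\m_a$ having density~$1$ on $(-\infty,0)$ and density $a\ne1$ on $(0,+\infty)$. The associated diffusion is a skew Brownian motion. For $x<0<y$, its transition density with respect to the Lebesgue measure is $\frac{2a}{1+a}$ times the Gaussian one. Let $\mu_0$ and~$\mu_1$ be smooth, with compact supports in $(-\infty,0)$ and $(0,+\infty)$ respectively. Then the rate functional is the Euclidean one minus $\log\frac{2a}{1+a}$. The difference of the entropies relative to~$\m_a$ is the Euclidean one minus $\log a$. By \cref{th:smooth} for $\G=\R$, the pointwise expansion~\eqref{intro:EXP} in $(\R,\m_a)$ acquires the additional term $\log\frac{1+a}{2\sqrt a}>0$.
\end{remark}

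\subsection{Recovery sequences}

It remains to prove part~(ii) of \cref{th:main}. The measure~$\mu$ may be rough and may have unbounded support. We solve the Schr\"odinger problem for a smooth average of translates of a truncation of~$\mu$, and then apply the resulting kernel to one well-chosen translate.

\begin{proposition}\label{prop:recovery}
Let $\mu\in\prob_2(\G)$ have finite entropy, and let $\nu$ have a density in $C^\infty_c(\G)$, with $K=\supp\nu\subset B_L$. For every $\eps\in(0,\frac12)$ there are $\nu_t\in\prob_2(\G)$ such that
\begin{align}
\limsup_{t\to0}\Rem_t(\nu_t|\mu)&\le\tfrac12\ent(\nu)-\tfrac12\ent(\mu)+2\eps,\label{eq:rec_energy}\\
\limsup_{t\to0}\W(\nu_t,\nu)&\le\eps+\sqrt{(10L^2+12)\,\eps}.\label{eq:rec_distance}
\end{align}
\end{proposition}

\begin{proof}
We split the argument into four steps.

\medskip

\textit{Step~1: a smooth auxiliary problem}. Translations are continuous on $L^1(\m)$ and on $\prob_2(\G)$. Thus, by \cref{lemma:conv}, we can fix $\theta=\eta_\delta$ with $\delta$ so small that $\ent(\theta\star\mu)\ge\ent(\mu)-\eps$ and
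\begin{equation}\label{eq:choice_theta}
\|g\mu-\mu\|\le\eps,\qquad\W(g\nu,\nu)\le\eps\qquad\text{for all}\ g\in U:=\supp\theta\subset B_1.
\end{equation}
Next choose $\kappa\in(0,\eps]$ and then $r>0$ such that
\begin{equation}\label{eq:choice_r}
\sup_{0<\beta\le2\kappa}\beta\log\frac{\m(K)\|\theta\|_\infty}\beta\le\eps,
\qquad
\int_{\G\setminus B_r}\big(1+\dd^2(x,e)\big)\,d\mu\le\kappa.
\end{equation}
Set $M=\frac12(r+1+L)^2+1$. For $R\ge L+\sqrt{2M}+1$, let
\begin{equation*}
\alpha=\mu(B_R),\qquad\hat\mu=\alpha^{-1}\mu|_{B_R},\qquad\mu_0=\theta\star\hat\mu.
\end{equation*}
Then $\alpha\ge1-\kappa\ge\frac12$, and $\mu_0$ has a density in $C_c^\infty(\G)$ bounded by $\|\theta\|_\infty$. As $R\to+\infty$, we have $\alpha\to1$ and $\W(\mu_0,\theta\star\mu)\to0$. By lower semicontinuity, we can fix $R$ so that
\begin{equation}\label{eq:choice_R}
\ent(\mu_0)\ge\ent(\mu)-2\eps,\qquad(1-\alpha)\,|\ent(\nu)-\ent(\mu)|\le\eps.
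\end{equation}

Let $\phi,\psi$ be as in~\eqref{eq:potentials} for the pair $(\mu_0,\nu)$, normalized by $\min_K\psi=0$. Then $\frac12\dd(x,K)^2\le\phi(x)\le\frac12(\dd(x,e)+L)^2$. Hence the set $A=\{\phi<M\}$ satisfies $B_{r+1}\subset A\subset B_{R-1}$, and so $B_r\subset g^{-1}A\subset B_R$ for $g\in U$. Therefore, for all $g\in U$,
\begin{equation}\label{eq:A}
(g\mu)|_A=\alpha\,(g\hat\mu)|_A,
\qquad
(g\mu)(A^c)\le\kappa,
\qquad
\int_{A^c}\dd^2(x,e)\,d(g\mu)\le2\kappa.
\end{equation}
Moreover, $\beta:=\mu_0(A^c)\le\kappa/\alpha\le2\kappa$.

\medskip

\textit{Step~2: localization of the cost}. Let $k=k_t$ be a kernel attaining $\I_t(\nu|\mu_0)$. After changing it on a $\mu_0$-negligible set, we may assume that $k^x(K)=1$ for all~$x$. Define
\begin{equation*}
c_t(x)=\Hrel(k^x|\p_t^x)-\frac1{2t}\left(\phi(x)-\int\psi\,dk^x\right).
\end{equation*}
This is a Borel function with values in $(-\infty,+\infty]$, bounded below on bounded sets. By~\eqref{eq:potentials}, $\int c_t\,d\mu_0=\Rem_t(\nu|\mu_0)$.

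If $\beta>0$, let $\sigma=\beta^{-1}\mu_0|_{A^c}$. The measure $\sigma k$ is concentrated on~$K$, so that $\int\phi\,d\sigma-\int\psi\,d(\sigma k)\le\frac12\W^2(\sigma,\sigma k)$. By \cref{prop:lower},
\begin{equation*}
\int c_t\,d\sigma\ge\Rem_t(\sigma k|\sigma)\ge\frac{\ent(\sigma k)-\ent(\sigma)}2\ge-\frac12\log\frac{\m(K)\|\theta\|_\infty}\beta.
\end{equation*}
By~\eqref{eq:choice_r}, we get $\int_{A^c}c_t\,d\mu_0\ge-\eps/2$, which is also true if $\beta=0$. Thus \cref{th:smooth} and~\eqref{eq:choice_R} give
\begin{equation}\label{eq:localized}
\limsup_{t\to0}\int_Ac_t\,d\mu_0\le\tfrac12\ent(\nu)-\tfrac12\ent(\mu)+\tfrac32\eps.
\end{equation}

\medskip

\textit{Step~3: choice of the translation}. Define
\begin{equation*}
\tilde k^x=\begin{cases}k^x&\text{if}\ x\in A,\\\p_t^x&\text{if}\ x\notin A,\end{cases}
\qquad
\tilde\phi=\min\{\phi,M\},
\qquad
\tilde\psi=\begin{cases}\min\{\psi,M\}&\text{on}\ K,\\M&\text{outside}\ K.\end{cases}
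\end{equation*}
The functions $\tilde\phi,\tilde\psi$ are bounded and Borel, and $\tilde\phi(x)-\tilde\psi(y)\le\frac12\dd^2(x,y)$ for all $x,y\in\G$. For every $\sigma\in\prob_2(\G)$, we thus have $\sigma\tilde k\in\prob_2(\G)$ and
\begin{equation}\label{eq:any_sigma}
\Rem_t(\sigma\tilde k|\sigma)
\le\int\left[\Hrel(\tilde k^x|\p_t^x)-\frac1{2t}\left(\tilde\phi(x)-\int\tilde\psi\,d\tilde k^x\right)\right]d\sigma(x)
\le\int_Ac_t\,d\sigma.
\end{equation}
Indeed, on~$A$ the integrand is at most~$c_t$, since there $\tilde\phi=\phi$, and $\tilde\psi\le\psi$ on~$K$. Outside~$A$ it is non-positive, since the relative entropy vanishes and $\tilde\phi=M\ge\tilde\psi$.

By~\eqref{eq:A} and Fubini's theorem,
\begin{equation*}
\int\left(\int_Ac_t\,d(g\mu)\right)\theta(g)\,dg=\alpha\int_Ac_t\,d\mu_0.
\end{equation*}
Hence there is $g_t\in U$ with $\int_Ac_t\,d(g_t\mu)\le\alpha\int_Ac_t\,d\mu_0$. We set
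\begin{equation*}
\nu_t'=(g_t\mu)\tilde k,\qquad\nu_t=g_t^{-1}\nu_t'.
\end{equation*}
By left invariance and~\eqref{eq:any_sigma},
\begin{equation*}
\Rem_t(\nu_t|\mu)=\Rem_t(\nu_t'|g_t\mu)\le\alpha\int_Ac_t\,d\mu_0.
\end{equation*}
Now~\eqref{eq:rec_energy} follows from~\eqref{eq:localized} and~\eqref{eq:choice_R}.

\medskip

\textit{Step~4: estimate of the distance}. Write $\nu_t'=\nu^{\rm in}+\nu^{\rm out}$, where $\nu^{\rm in}=((g_t\mu)|_A)k$ and $\nu^{\rm out}=((g_t\mu)|_{A^c})\p_t$. Recall that $\nu=\mu_0k$ and that Markov kernels do not increase the total variation norm. By~\eqref{eq:choice_theta} and~\eqref{eq:A},
\begin{equation*}
\|\nu^{\rm in}-\nu\|\le\kappa+\|g_t\mu-\mu\|+\|\mu-\theta\star\mu\|+\|\mu-\hat\mu\|\le3\kappa+2\eps\le5\eps.
\end{equation*}
Both $\nu^{\rm in}$ and~$\nu$ are concentrated on~$B_L$. Again by~\eqref{eq:A},
\begin{equation*}
\int\dd^2(y,e)\,d\nu^{\rm out}\le4\kappa+2\omega(t)\le6\eps+2\omega(t).
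\end{equation*}
Therefore~\eqref{eq:W_TV} gives $\W^2(\nu_t',\nu)\le(10L^2+12)\eps+4\omega(t)$. Since
\begin{equation*}
\W(\nu_t,\nu)=\W(\nu_t',g_t\nu)\le\W(\nu_t',\nu)+\eps,
\end{equation*}
inequality~\eqref{eq:rec_distance} follows from \cref{th:kernel}(ii).
\end{proof}

\begin{proof}[Proof of \cref{th:main}]
Part~(i) follows from \cref{prop:lower}, and the last assertion is \cref{th:smooth}. In part~(ii), if $\ent(\nu)=+\infty$ we take $\nu_t=\nu$.

Otherwise, the normalized restrictions of~$\nu$ to~$B_R$ converge to~$\nu$ in~$\W$ and in entropy as $R\to+\infty$, by dominated convergence. By \cref{lemma:conv}, we can then find measures~$\nu^j$ with densities in $C_c^\infty(\G)$ such that $\W(\nu^j,\nu)\to0$ and $\ent(\nu^j)\to\ent(\nu)$. By \cref{prop:recovery}, there are measures $\nu^j_t$ and times $t_j\downarrow0$ such that
\begin{equation*}
\W(\nu^j_t,\nu^j)\le\frac1j,
\qquad
\Rem_t(\nu_t^j|\mu)\le\frac{\ent(\nu^j)-\ent(\mu)}2+\frac1j
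\qquad\text{for all}\ t\le t_j.
\end{equation*}
The family defined by $\nu_t=\nu_t^j$ for $t_{j+1}<t\le t_j$ has the required properties.
\end{proof}

\end{document}
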